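\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{questions}[pro]{Questions}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rmk}[pro]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\s}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Spines of triangulated handlebodies and Heegaard distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove (Theorem~\ref{thm:spine}) that there is an integer $k$ so that the $k$th barycentric subdivision of any triangulation of any handlebody contains a spine. The integer does not depend on the genus. The case of genus one is due to Lackenby.

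We give two applications. A Heegaard surface of distance at least five is isotopic to a subcomplex of a bounded barycentric subdivision of any triangulation of the ambient manifold (Theorem~\ref{thm:heegaard}). The crossing number of a knotted handlebody with anannular, boundary irreducible exterior is at most a universal constant times that of any non-split link in it that meets all its meridian disks (Theorem~\ref{thm:crossing}).
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

We work in the piecewise linear category, and our 3-manifolds are compact and orientable. A \emph{triangulation} is a decomposition into tetrahedra whose faces are identified by affine maps. We write $\T^{(k)}$ for the $k$th barycentric subdivision of $\T$ and $\T^1$ for the 1-skeleton of $\T$. A \emph{spine} of a handlebody $H$ is a graph in the interior of $H$ that has $H$ as a regular neighborhood.

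A triangulation can hide the structure of a handlebody very well. For example, there are layered solid tori whose meridian disks all have size exponential in the number of tetrahedra. M. Lackenby discovered that the core of a solid torus cannot be hidden in this way~\cite{core}. In any triangulation there is a curve in the 2-skeleton that meets the interior of each face in at most ten straight arcs and becomes a core when a collar is added. This is an ingredient of his lower bound for the crossing number of satellite knots~\cite{satellite}. Lackenby and S. Schleimer~\cite{LS} went on to find the cores of the genus one Heegaard splittings of most lens spaces in a bounded barycentric subdivision. There are results of the same kind for vertical arcs in products, by Lackenby and J. Purcell~\cite{LP}, and for singular fibers, by A. Jackson~\cite{jackson}.

These results leave open the corresponding problem in higher genus. A spine has many edges, and we must keep them from accumulating in one tetrahedron. Cutting along one meridian disk at a time does not do this, because every cut costs a constant factor. We solve the problem with a bound that is independent of the genus:

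\begin{thm}
\label{thm:spine}
There exists an integer $k$ so that for any handlebody $H$ and any triangulation $\T$ of $H$, some spine of $H$ is a subcomplex of $\T^{(k)}$ and is disjoint from $\T^1$.
\end{thm}

Next we turn to Heegaard splittings. Here the handlebodies are not subcomplexes of the given triangulation, and some hypothesis is necessary. Let $d(\s)$ be the distance of a Heegaard surface $\s$ in the sense of J. Hempel~\cite{hempel} (see Definition~\ref{dfn:distance}). Schleimer~\cite{schleimer} bounded the genus of a surface with $d(\s)\geq 3$ in terms of the number $t$ of tetrahedra, and T. Kobayashi and Y. Rieck~\cite{KR} showed that this genus is less than $76t+26$. These theorems restrict the topology of $\s$. Under a stronger assumption on the distance we restrict its position:

\begin{thm}
\label{thm:heegaard}
There exists an integer $k$ so that the following holds. Let $\T$ be a triangulation of a closed 3-manifold $M$, and let $M=H_1\cup_\s H_2$ be a Heegaard splitting of genus at least two.

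If $d(\s)\geq 5$, then after an isotopy $\s$, a spine of $H_1$, and a spine of $H_2$ are all subcomplexes of $\T^{(k)}$.
\end{thm}

\begin{cor}
\label{cor}
\begin{enumerate}
\item There exists $C$ so that a closed 3-manifold triangulated with $t$ tetrahedra has at most $C^t$ isotopy classes of Heegaard surfaces of genus at least two and distance at least five.
\item For every $\epsilon>0$ there exists $C_\epsilon$ so that if $M$ is a closed hyperbolic 3-manifold of injectivity radius at least $\epsilon$, then both sides of such a surface have, after isotopy, spines of length at most $C_\epsilon\Vol(M)$.
\end{enumerate}
\end{cor}

\begin{rmk}
\label{rmk:sharp}
Theorem~\ref{thm:heegaard} is false for $d(\s)\geq 2$. Indeed, A. Casson and C. Gordon constructed closed manifolds that have strongly irreducible Heegaard surfaces of unbounded genus (see~\cite{MSS}), while $\T^{(k)}$ has finitely many subcomplexes. We do not settle the cases of distance three and four. We also make no attempt to compute $k$.
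\end{rmk}

Our last result is a higher genus counterpart of the main theorem of~\cite{satellite}, which states that the crossing number of a satellite knot is at least $10^{-13}$ times that of its companion. For a handlebody $H\subset S^3$, let $c(H)$ be the least number of crossings in a diagram of a spine of $H$.

\begin{thm}
\label{thm:crossing}
There exists $C$ so that the following holds. Let $H\subset S^3$ be a handlebody of genus at least two and $L$ a non-split link in its interior. Suppose that $\del H$ is incompressible in $S^3\setminus L$, and that every incompressible annulus in the exterior of $H$ is boundary parallel. Then $c(H)\leq C\,c(L)$.
\end{thm}

All three proofs study the $I$-bundle that lies between parallel normal disks. The plan of the proof of Theorem~\ref{thm:spine} is that of~\cite{core}: cut along normal meridian disks of least weight, and build the spine away from this bundle. To treat all the disks at once we give the edges rationally independent weights. A cut and paste operation that preserves the weight then has to produce a normally parallel disk. The applications also use the annular simplifications of~\cite{composite}, and the principle, found in~\cite{schleimer} and~\cite{KR}, that $I$-bundles on both sides of a Heegaard surface bound its distance.

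\medskip
\noindent{\bf Outline.} Section~\ref{sec:cor} derives Corollary~\ref{cor} from Theorem~\ref{thm:heegaard}, and Section~\ref{sec:questions} lists open questions. Section~\ref{sec:prelims} sets up subdivisions and product cells. The main step is Proposition~\ref{pro:bundle} in Section~\ref{sec:cut}, which describes the product cells of a least weight system of disks. Theorem~\ref{thm:spine} is proved in Section~\ref{sec:spine}. In Section~\ref{sec:normal} we extend it to handlebodies bounded by normal or almost normal surfaces, and in Section~\ref{sec:apps} we prove Theorems~\ref{thm:heegaard} and~\ref{thm:crossing}.

\section{Proof of Corollary~\ref{cor}}
\label{sec:cor}

The subdivision $\T^{(k)}$ has at most $6\cdot 24^k t$ edges. A Heegaard surface is determined up to isotopy by a spine of one of its sides. By Theorem~\ref{thm:heegaard}, there are at most $2^{6\cdot 24^k t}$ surfaces to count. This gives~(1).

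For~(2), choose a generic, approximately maximal $\epsilon/10$-separated set in $M$. The usual packing argument shows that its Delaunay triangulation has at most $C'_\epsilon\Vol(M)$ tetrahedra. These are convex and have diameter at most $\epsilon$. Perform the $k$ subdivisions by geodesic coning. Every edge then has length at most $\epsilon$, so the spines given by Theorem~\ref{thm:heegaard} have length at most $6\cdot 24^k\epsilon\, C'_\epsilon\Vol(M)$.

\section{Open Questions}
\label{sec:questions}

The genus bound of~\cite{KR} holds from distance three onward, so genus gives no obstruction to a sharper form of Theorem~\ref{thm:heegaard}. Nor does it give one for splittings of minimal genus, where~\cite{LS} provides some evidence.

\begin{questions}
\begin{enumerate}
\item Does Theorem~\ref{thm:heegaard} hold whenever $d(\s)\geq 3$?
\item Is there an integer $k$ so that, for every triangulation $\T$ of a closed 3-manifold, $\T^{(k)}$ contains a Heegaard surface of minimal genus?
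\item What is the least $k$ in Theorem~\ref{thm:spine}?
\end{enumerate}
\end{questions}

\section{Preliminaries}
\label{sec:prelims}

For the basic theory of normal surfaces we refer to~\cite{matveev}. Two barycentric subdivisions make any triangulation simplicial, so from now on all triangulations are simplicial complexes.

\begin{dfn}
\label{dfn:distance}
Let $H_1\cup_\s H_2$ be a Heegaard splitting of genus at least two. Its \emph{distance} $d(\s)$ is the least $n$ for which there are essential curves $c_0,\dots,c_n$ in $\s$, each disjoint from the next, with $c_0$ bounding a disk in $H_1$ and $c_n$ bounding a disk in $H_2$. An essential curve on the boundary of a handlebody $W$ is \emph{$W$-close} if it is disjoint from some meridian disk of $W$.
\end{dfn}

\begin{dfn}
A \emph{$c$-refinement} of $\T$ is a PL triangulation of the same manifold in which every simplex of $\T$ is a subcomplex with at most $c$ simplices. Its simplices need not be linear in $\T$. A quantity is \emph{bounded} if it is at most a universal constant. A refinement is \emph{bounded} if $c$ is, and a polyhedron is \emph{bounded} if it is a subcomplex of a bounded refinement.
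\end{dfn}

\begin{lem}
\label{lem:subdivide}
For every $c$ there exists $k$ with the following property. Let $\LL$ be a regular PL cell complex of dimension at most three. Let $\T_1$ and $\T_2$ be triangulations of its underlying space in which every cell of $\LL$ is a subcomplex with at most $c$ simplices. Then an isotopy preserving the cells of $\LL$ carries every simplex of $\T_2$ onto a subcomplex of $\T_1^{(k)}$.
\end{lem}

\begin{proof}
We construct a homeomorphism $h$ with these properties. By the Alexander trick, it is isotopic to the identity through maps that preserve the cells. Suppose that $h$ has been defined on the $(n-1)$-skeleton of $\LL$, using $j$ subdivisions. Let $C$ be an $n$-cell and extend $h$ over $C$.

By \cite[Chapter~1, Lemma~4]{zeeman}, finitely many subpolyhedra of a finite complex are subcomplexes of some iterated derived subdivision. So the images of the simplices of $\T_2|C$ are subcomplexes of an $r$th derived subdivision of $\T_1^{(j)}|C$. The natural isomorphism $\psi$ from this subdivision to the $r$th barycentric subdivision preserves every simplex of $\T_1^{(j)}|C$. Hence $\psi h$ carries simplices onto subcomplexes of $\T_1^{(j+r)}$, and $\psi h(\sigma)=h(\sigma)$ for every simplex $\sigma$ of $\T_2|\del C$. On $\del C$, the maps $\psi h$ and $h$ therefore differ by a homeomorphism that preserves the simplices of $\T_2$. Extending this homeomorphism over $\T_2|C$ by coning, we can correct $\psi h$ so that it agrees with $h$ on $\del C$.

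The least $r$ for which such an extension exists depends only on the complexes $\T_1^{(j)}|C$ and $\T_2|C$ and on the assignment $\sigma\mapsto h(\sigma)$ on the boundary. Given $c$ and $j$, these data have finitely many isomorphism types. Thus a single $r$ serves all the $n$-cells.
\end{proof}

Taking $\LL=\T_1=\T$, we see that a bounded polyhedron is isotopic to a subcomplex of $\T^{(k)}$ with $k$ bounded, by an isotopy that preserves the simplices of $\T$.

\medskip

Let $F$ be a two-sided surface in a triangulated manifold $M$. Assume that $F$ is normal or \emph{almost normal}, that is, normal except for one piece, which is an octagon or two normal disks joined by an unknotted tube. Let $N$ be a thin regular neighborhood of $\T^1$. As in~\cite{KR}, we divide $F$ into \emph{faces}. These are the \emph{vertex disks}, which are the components of $F\cap N$, and the \emph{truncated faces}, which are what remains of the pieces of $F$ in the tetrahedra. The boundaries of the faces form a trivalent graph.

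Similarly, we divide $M$ cut open along $F$ into \emph{cells}. The surface cuts $N$ into \emph{edge cells}, which lie between consecutive vertex disks on an edge, and \emph{vertex cells}, which contain vertices of $\T$. It cuts the part of each tetrahedron outside $N$ into \emph{truncated cells}. A \emph{product cell} is an edge cell, or a truncated cell that is the region between two normal disks of the same type. Each tetrahedron contains a bounded number of truncated cells that are not product cells.

At most three cells meet along any arc. Hence any union $Q$ of product cells is an $I$-bundle over a compact surface. We denote its horizontal boundary by $\del_hQ$. The frontier of $Q$ consists of vertical annuli and rectangles, and is disjoint from $\T^1$.

\begin{rmk}
\label{rmk:vertex}
A truncated product cell meets $N$ only in edge cells. So if $Q$ is the union of all the product cells and $\del_hQ$ contains a truncated face, then it contains the adjacent vertex disks. In particular, every component of $\del_hQ$ meets $\T^1$.
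\end{rmk}

\begin{lem}
\label{lem:cells}
Let $G$ be a union of cells that includes a bounded number of truncated cells in each tetrahedron and a bounded number of edge cells along each edge. Then the cells of $G$ and their faces are subcomplexes of a bounded refinement of $\T$.
\end{lem}

\begin{proof}
Consider the 2-skeleton of $\T$, the frontier of $N$, and the faces of $F$ that belong to cells of $G$. These faces include a bounded number of vertex disks on each edge and of truncated faces in each tetrahedron. A triangle of $\T$ lies in at most two tetrahedra, so it contains a bounded number of their boundary arcs. Thus each simplex of $\T$ carries one of finitely many patterns.

Triangulate the edges, then the triangles, and then the tetrahedra, compatibly with these patterns. At each step extend the triangulation of the boundary without subdividing it. The normal and almost normal pieces are standardly embedded, so each step involves only finitely many cases. Using one fixed extension for each case gives a bounded refinement.
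\end{proof}

Let $Q$ be the union of all the product cells and $V$ a component of its frontier. The side of $V$ on which $Q$ lies is its \emph{product side}. Consider a surface embedded in $M$ cut open along $F$, made of $V$ and subsurfaces of the two copies of $F$. Push it slightly off $F$ to get a properly embedded surface $F'$. We say that $F'$ is \emph{folded} if these subsurfaces contain the components of $\del_hQ$ that meet $V$.

\begin{lem}
\label{lem:fold}
If $F'$ is folded, then an isotopy or a boundary compression in the complement of $F$ removes two points of $F'\cap\T^1$ and adds none.
\end{lem}

\begin{proof}
By Remark~\ref{rmk:vertex}, the component of $Q$ that contains $V$ has a fiber that is a segment of an edge of $\T$. Join it to a fiber of $V$ by a vertical rectangle that is otherwise disjoint from $\T^1$ and from the vertical boundary. After trimming, three sides of the rectangle lie on $F'$ and its interior misses $F'$. If the edge is in the interior of $M$, isotope $F'$ across the rectangle. Otherwise, boundary compress $F'$ along it.
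\end{proof}

\section{The product cells of a least weight cut system}
\label{sec:cut}

Let $\T$ be a triangulation of a handlebody $H$ of genus $g\geq 1$. Assign to the edges $e$ positive real numbers $\lambda_e$ that are linearly independent over $\mathbb Q$. The \emph{weight} of a surface $F$ in general position is
$$w(F)=\sum_e\lambda_e\,|F\cap e|.$$
A \emph{cut system} is a set of $g$ disjoint properly embedded disks that represent a basis of $H_2(H,\del H;\mathbb Z/2)$. Equivalently, they cut $H$ into a ball. The possible weights form a discrete set, so there is a cut system $\D$ of least weight.

We say that a disk $D'$, disjoint from the disks of $\D$ other than $D$, \emph{can replace} $D$ if exchanging the two gives a cut system. In that case $w(D')\geq w(D)$. If two such disks have classes whose sum is $[D]$, then at least one of them can replace $D$. For the same reason, if a disk that can replace $D$ is boundary compressed in the complement of the other disks, then one of the two resulting disks can replace $D$.

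It follows that we may take $\D$ to be normal. Indeed, each of the usual normalization moves is an isotopy, an exchange of a subdisk for a disk with the same boundary, or a boundary compression. None of them increases the intersection number with any edge, and after each we may retain a cut system.

Let $B$ be the ball obtained by cutting $H$ along $\D$. Each disk of $\D$ gives two disks in $\del B$, called its \emph{scars}. Let $Q\subset B$ be the union of all the product cells.

\begin{lem}
\label{lem:tie}
Let $D\in\D$, and let $D'$ be a normal disk disjoint from $\D$ with $w(D')=w(D)$. Then one side $U$ of $D'$ in $B$ consists entirely of product cells of $\D\cup D'$. It contains exactly one scar, and this is a scar of $D$.
\end{lem}

\begin{proof}
Since the $\lambda_e$ are independent, $D$ and $D'$ meet each edge equally often. A normal surface is determined up to normal isotopy by these numbers. So $D\cup D'$ is normally isotopic to two parallel copies of $D$. Let $U\cong D\times I$ be the region between them. A disk properly embedded in $H$ and contained in $U$ has class $0$ or $[D]$. Hence $U$ contains no other disk of $\D$, and the lemma follows.
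\end{proof}

\begin{pro}
\label{pro:bundle}
Every component of $Q$ is an $I$-bundle over a disk and has connected frontier. For each component, one of the following holds:
\begin{enumerate}
\item The frontier is an annulus, and the two horizontal disks lie in the interiors of scars.
\item The frontier is a rectangle, and each horizontal disk has at most half the weight of its scar.
\item The frontier is a rectangle, and the two horizontal disks lie in the two different scars of a single disk of $\D$.
\end{enumerate}
\end{pro}

\begin{proof}
Since $B$ contains a vertex cell, every component of $Q$ has nonempty frontier. Let $V$ be a component of the frontier. It separates the ball $B$. Let $a$ and $a'$ be its horizontal boundary components, and let $S\supset a$ and $S'\supset a'$ be the scars that contain them. It is possible that $S=S'$. Whenever the names $S$ and $S'$ have been fixed, $D$ denotes the disk of $\D$ with scar $S$.

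We first find disjoint disks $R\subset S$ and $R'\subset S'$, cut off by $a$ and $a'$, that lie on the same side of $V$ and have equal weights. We write $L=\cl(S\setminus R)$ and $L'=\cl(S'\setminus R')$, and use the disk
$$D'=L\cup V\cup R',$$
pushed slightly into $B$. When $R'\subset L$, we push $R'$ further than $L$ and trim $V$ accordingly. Then $D'$ is embedded and disjoint from $\D$, and $w(D')=w(L)+w(R')$.

\medskip
\noindent{\bf Case One. $V$ is an annulus.}
Let $R$ and $R'$ be the disks bounded by $a$ and $a'$ in their scars. Suppose that they are nested, say $R'\subset R$. The disk $D'$ can replace $D$, because their boundaries are parallel. If the annulus $\cl(R\setminus R')$ is on the product side of $V$, it has positive weight by Remark~\ref{rmk:vertex}, so $w(D')<w(D)$. Otherwise $D'$ is folded and $w(D')\leq w(D)$, so Lemma~\ref{lem:fold} gives a lighter cut system. Both are impossible.

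Thus $R$ and $R'$ are disjoint. Their complement in the sphere $\del B$ is connected, so they lie on the same side of $V$. Choose the names so that $w(R')\leq w(R)$. Since $D'$ can replace $D$, equality holds.

\medskip
\noindent{\bf Case Two. $V$ is a rectangle.}
If $S\neq S'$, the arcs $a$ and $a'$ cut these scars into four disks. Let $R'$ be one of least weight, chosen on the product side of $V$ if possible, and name the scars so that $R'\subset S'$. Let $R$ be the part of $S$ on the same side of $V$ as $R'$.

If $S=S'$, the two arcs cut $S$ into three disks. Let $R$ and $R'$ be the outer two, with $w(R')\leq w(R)$. They lie on the same side of $V$, and the middle disk lies on the other side.

In both situations $w(R')$ is at most each of $w(R)$, $w(L)$, and $w(L')$. Moreover, if $w(R')=w(L)$ then $R'$ is on the product side. For $S\neq S'$ this follows from our choice. For $S=S'$, equality means that the middle disk has weight zero, so it is not on the product side.

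Let $Z$ be the disk $R\cup V\cup R'$, pushed into $B$. Then $w(Z)\leq w(D)$, and $Z$ is folded if equality holds. By Lemma~\ref{lem:fold}, $Z$ cannot replace $D$. As $[Z]+[D']=[D]$ modulo two, $D'$ can replace $D$. Hence $w(R')=w(R)$.

\medskip

We now treat the two cases together. The surfaces $L$ and $R'$ leave $V$ on opposite sides. Also, $V$ is a union of rectangles that join parallel arcs in the triangles of $\T$ or in the frontier of $N$. Sliding the copies of $a$ and $a'$ across these rectangles until they coincide therefore makes $D'$ a normal disk. Each of its faces is parallel to a face of $L$ or of $R'$. Since $w(D')=w(D)$, Lemma~\ref{lem:tie} provides a region $U$.

Let $B_R$ be the side of $V$ in $B$ that contains $R$ and $R'$, and let $B_L$ be the other side. The disk $D'$ cuts each cell of $B$ into thin layers along its faces and one main piece. A cell is a product cell if its main piece is. The main pieces of $B_R$ lie on the side of $D'$ that contains $S$, and those of $B_L$ lie on the other side.

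Suppose that $U$ contains $S$. Then all the cells of $B_R$ are product cells, so $B_R$ is a component of $Q$ with frontier $V$. It is a ball, and hence an $I$-bundle over a disk. Its horizontal disks are $R$ and $R'$. This gives~(1) in Case One and~(2) in Case Two.

Suppose that $U$ does not contain $S$. Then $B_L$ is a component of $Q$. This cannot happen in Case One, where $B_L$ contains the vertices of $\T$ on $\del H$. In Case Two, $B_L$ is a ball, and hence an $I$-bundle over a disk. We have $S\neq S'$, since otherwise the middle disk would join $a$ to $a'$ in the horizontal boundary. Therefore $S'$ lies in $U$, and by Lemma~\ref{lem:tie} it is the other scar of $D$. This gives~(3).
\end{proof}

\section{Proof of Theorem~\ref{thm:spine}}
\label{sec:spine}

A spine of a ball is a point, so we assume that $g\geq1$ and keep the notation of Section~\ref{sec:cut}. Put $P=\cl(\del B\setminus Q)$. By Proposition~\ref{pro:bundle}, $Q\cap\del B$ is a union of disjoint disks, so $P$ is connected. Likewise, $Q$ meets a scar in disjoint disks, each of which lies in its interior or is cut off by one arc. Hence $P$ meets every scar in a nonempty connected surface.

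Fix $D\in\D$ with scars $S^+$ and $S^-$. We regard $P^\pm=P\cap S^\pm$ as subsurfaces of $D$.

\begin{lem}
\label{lem:meet}
$P^+\cap P^-\neq\emptyset$.
\end{lem}

\begin{proof}
Suppose not. Then $P^-$ lies in a component $R^+$ of $Q\cap S^+$ and misses its frontier $a^+\subset P^+$. Similarly, $P^+$ lies in a component $R^-$ of $Q\cap S^-$ and misses its frontier $a^-\subset P^-$. The surface $\cl(D\setminus R^+)$ is connected, contains $a^+$, and misses $a^-$. By this and the symmetric statement,
\begin{equation}
\label{eq:cover}
\cl(D\setminus R^+)\subset R^-\setminus a^-,\qquad \cl(D\setminus R^-)\subset R^+\setminus a^+.
\end{equation}
Neither $R^+\setminus a^+$ nor $R^-\setminus a^-$ contains all of $\del D$. So \eqref{eq:cover} shows that neither $R^+$ nor $R^-$ lies in the interior of $D$.

The intersection $R^+\cap R^-$ contains a face, and by Remark~\ref{rmk:vertex} it contains a vertex disk. Thus $w(R^+)+w(R^-)>w(D)$. We may assume that $w(R^+)>w(D)/2$. Then conclusion~(3) of Proposition~\ref{pro:bundle} holds for the component of $Q$ that contains $R^+$. Its fibers give a homeomorphism $\sigma$ from $R^+$ onto a component $R^*$ of $Q\cap S^-$. The two ends of a fiber lie in disjoint faces of $D$, so $\sigma$ has no fixed point.

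If $R^*\neq R^-$, then $R^*\subset R^+$ by \eqref{eq:cover}, contradicting Brouwer's theorem. If $R^*=R^-$, then $\sigma(a^+)=a^-$. We can extend $\sigma$ over $D$ by a homeomorphism from the disk $\cl(D\setminus R^+)$ to the disk $\cl(D\setminus R^-)$. By \eqref{eq:cover} these disks are disjoint. So the extension has no fixed point, which is again a contradiction.
\end{proof}

Write $\D=\{D_1,\dots,D_g\}$. By Lemma~\ref{lem:meet} and trivalence, some face of $P^+$ in $D_i$ equals or shares an edge with a face of $P^-$. Distinct vertex disks are disjoint, and the truncated faces next to a vertex disk of $P^\pm$ also lie in $P^\pm$. So there is a truncated face $F_i\subset D_i$ that lies in one of $P^+$ and $P^-$, and that lies in or shares an edge with the other.

Let $\widehat P$ be the union of $P$ and both copies of each $F_i$. It is a connected subsurface of $\del B$. Let $G\subset B$ be the union of the cells that are not product cells and the cells that have some $F_i$ as a face. Then $\widehat P\subset\del G$. Each $F_i$ is a face of a truncated cell that is not a product cell, so Lemma~\ref{lem:cells} applies to $G$. We use the resulting triangulation, and subdivide it barycentrically a bounded number of times as needed below.

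Choose a vertex $x_i$ in the interior of $F_i$, with copies $x_i^\pm\in\del B$. Let $\tau$ be a tree in the interior of $\widehat P$ that contains these $2g$ points and is a full subcomplex. Its derived neighborhood in $G$ is a ball $\beta$ that meets $\del B$ in a disk. The frontier of $\beta$ is a disk $E$, which meets $\T^1$ in finitely many points.

Join each $x_i^\pm$ to the interior of $E$ by an edge of its star. These edges are cone lines in disjoint stars, so they are vertical for a product structure $\beta=E\times I$. They are disjoint from $\T^1$. Connect their endpoints by a simplicial tree in $\operatorname{int}E\setminus\T^1$ that has no other leaves. The result is a tree properly embedded in $B$ and parallel into $\del B$, with exactly one leaf in each scar. So $B$ is a regular neighborhood of this tree, with the scars as neighborhoods of its leaves in $\del B$.

Gluing the scars together gives a spine of $H$. It is bounded and disjoint from $\T^1$. Theorem~\ref{thm:spine} now follows from Lemma~\ref{lem:subdivide}.

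\section{Handlebodies bounded by normal or almost normal surfaces}
\label{sec:normal}

In this section $\T$ is a triangulation of a closed manifold $M$. We call a handlebody $W\subset M$ \emph{visible} if, after an isotopy, it has a bounded spine disjoint from $\T^1$. Our first lemma shows that large 2-handles do not obstruct visibility.

\begin{lem}
\label{lem:handles}
Suppose that a handlebody $W\subset M$ is obtained from a 3-manifold $G$ by attaching 2-handles. Suppose that $G$ and the attaching annuli are subcomplexes of a bounded refinement, and that the annuli are disjoint from $\T^1$. Then $W$ is visible.
\end{lem}

\begin{proof}
After a bounded subdivision, each attaching annulus has a core $\gamma$ in its interior that is a full subcomplex. The derived neighborhood of $\gamma$ in $G$ is a cyclic chain of balls $\beta_1,\dots,\beta_n$, one around each vertex of $\gamma$. Let $\T_1$ be the subdivision in which they are subcomplexes. A vertex of $\gamma$ lies in at most two tetrahedra of $\T$, so each $\beta_i$ has a bounded number of simplices. Also, $\beta_i$ misses $\T^1$. Shrink the 2-handle so that it is attached along the intersection of the chain with $\del G$.

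Let $G^-$ be the closure of the complement of all the chains in $G$. A chain together with its 2-handle is a 2-handle attached to $G^-$. Identify it with the product of an $n$-gon and $I$, and divide it into $n$ sectors around the central axis. We can do this so that $\beta_i$ is the outer part of the $i$th sector.

Extend $\T_1|G^-$ to a triangulation $\K$ of $W$. To do so, use the axes and the radial segments as edges, and cone off the remaining faces of the sectors and then the sectors themselves. Each sector has a bounded number of simplices. By Theorem~\ref{thm:spine}, a bounded barycentric subdivision of $\K$ contains a spine $\Gamma$ of $W$ disjoint from $\K^1$, and in particular from the axes.

Subdivide twice more and remove open derived neighborhoods of the axes. A radial isotopy, fixed on $G^-$, carries what remains of $W$ onto $G$ and what remains of the $i$th sector onto $\beta_i$. This gives a triangulation $\T_2$ of $G$ that contains an isotopic copy of $\Gamma$.

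Let $\LL$ be the cell structure on $G$ made of the simplices of $\T_1|G^-$, the balls $\beta_i$, and their intersections with one another and with $\del G$. Each cell has a bounded number of simplices in both $\T_1$ and $\T_2$. By Lemma~\ref{lem:subdivide}, we may move $\Gamma$ into a bounded barycentric subdivision of $\T_1$. It stays disjoint from $\T^1$, because $\T^1\cap G$ lies in the 1-skeleton of $\T_1|G^-$, which the isotopy preserves.
\end{proof}

The regions discarded in the next proof are those of Lackenby's annular simplifications~\cite{composite}.

\begin{pro}
\label{pro:dichotomy}
Let $W\subset M$ be a handlebody of genus at least two whose boundary $\s$ is normal or almost normal. Let $Q$ be a union of product cells in $W$ that omits a bounded number of them in each tetrahedron and along each edge. Then one of the following holds:
\begin{enumerate}
\item $W$ is visible.
\item $\del_hQ$ contains a $W$-close curve.
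\end{enumerate}
\end{pro}

\begin{proof}
Put $G=\cl(W\setminus Q)$, and let $A$ be an annulus of $G\cap Q$. Suppose that a component of $\del A$ is essential and that $A$ is not boundary parallel. If $A$ is compressible, this curve bounds a meridian disk. If $A$ is incompressible, boundary compressing it gives a meridian disk disjoint from $A$. In both cases~(2) holds.

We may therefore assume that every such $A$ is boundary parallel or has inessential boundary. Then $A$ cuts off a region $X_A$ of one of the following kinds.
\begin{enumerate}
\item[(a)] If $A$ is boundary parallel, $X_A$ is the region of parallelism.
\item[(b)] If $\del A$ bounds disjoint disks in $\s$, $X_A$ is the ball bounded by $A$ and these disks. It is a 2-handle attached along $A$.
\item[(c)] Otherwise $\del A$ bounds nested disks $d'\subset d$ in $\s$. The disk $A\cup d'$, together with a copy of $d$ pushed slightly out of $W$, bounds a ball in a regular neighborhood of $W$. Let $X_A$ be the closure of the intersection of the interior of this ball with $W$. Its boundary is $A\cup\cl(d\setminus d')$.
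\end{enumerate}
Removing a region of kind (a) or (c) changes $W$ by an isotopy. For (c), this isotopy moves $d$ across the ball to $A\cup d'$. In both cases it can be chosen to fix any given essential curve of $\s$ that is disjoint from $X_A$.

Each $X_A$ meets $\s$ in an annulus or two disks. Since $\s$ has genus at least two, $\s\setminus X_A$ is not planar. Hence no two of the regions cover $W$, and any two are disjoint or nested. Let $W_0$ be the closure of the complement of the maximal regions. It is connected and has no annulus of $G\cap Q$ in its interior. So it is a component of $G$ or of $Q$. Moreover, $W$ is isotopic to the union $W'$ of $W_0$ and the maximal regions of kind (b).

If $W_0$ is a component of $G$, then~(1) holds by Lemmas~\ref{lem:cells} and~\ref{lem:handles}.

If $W_0$ is a component of $Q$, then its bundle structure extends over $W'$. As $W'$ is a handlebody of genus at least two, the base is a disk with at least two bands. The preimage of the cocore of one band is a meridian disk of $W'$. Choose a simple closed curve in the base of $W_0$ that misses this cocore and runs once over another band. A component of its preimage in $\del_hW_0$ is nontrivial in $\pi_1(W')$, so it is $W'$-close. It can be kept fixed during the isotopy from $W$ to $W'$, and so~(2) holds.
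\end{proof}

\begin{lem}
\label{lem:boundary}
Let $W$ be a 3-manifold that embeds in $S^3$ and has connected boundary. Let $Q\subset W$ be an $I$-bundle with $Q\cap\del W=\del_hQ$. If $\del_hQ$ contains a curve that is essential in $\del W$, then some boundary curve of $\del_hQ$ is essential in $\del W$.
\end{lem}

\begin{proof}
Otherwise some component of $\del_hQ$ has positive genus and is the complement of a union of disks. No other component can be homeomorphic to it, so the corresponding component of $Q$ is a twisted bundle. Let $Y$ be its one-sided middle surface. Cap off each curve of $\del Y$ by half of a vertical annulus and a disk in $\del W$. This gives a mod 2 cycle. A one-sided loop in $Y$ can be perturbed to meet this cycle exactly once, which is impossible in $S^3$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:heegaard} and~\ref{thm:crossing}}
\label{sec:apps}

Both proofs use the following construction. Suppose that a normal or almost normal surface separates $M$ into $W_1$ and $W_2$. Let $Q_1$ be the union of all the product cells of $W_1$. Let $Q_2$ be the union of those product cells of $W_2$ whose two horizontal faces both lie in $\del_hQ_1$. Then
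\begin{equation}
\label{eq:nested}
\del_hQ_2\subset\del_hQ_1.
\end{equation}
A product cell of $W_2$ that is omitted from $Q_2$ shares a face with a cell of $W_1$ that is not a product cell. There is a bounded number of these in each tetrahedron, and there are at most two along each edge. So if $W_i$ is a handlebody of genus at least two, Proposition~\ref{pro:dichotomy} applies to $Q_i\subset W_i$.

\begin{proof}[Proof of Theorem~\ref{thm:heegaard}]
Since $d(\s)\geq2$, the splitting is strongly irreducible, and $M$ is irreducible by Haken's lemma. By a theorem of H. Rubinstein~\cite{rubinstein} and M. Stocking~\cite{stocking}, a strongly irreducible Heegaard surface of a closed irreducible triangulated 3-manifold is isotopic to an almost normal surface. Put $\s$ in this position and take $W_i=H_i$.

Suppose that neither handlebody is visible. By Proposition~\ref{pro:dichotomy}, $\del_hQ_i$ contains an $H_i$-close curve $c_i$ for $i=1,2$. By \eqref{eq:nested}, both curves lie in $\del_hQ_1$. By Lemma~\ref{lem:boundary}, $\del_hQ_1$ has an essential boundary curve $b$, and we may push $c_1$ and $c_2$ off $b$. Choose a meridian disk $E_i$ of $H_i$ disjoint from $c_i$. The sequence
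$$\del E_1,\quad c_1,\quad b,\quad c_2,\quad \del E_2$$
shows that $d(\s)\leq4$, a contradiction.

So one of the handlebodies, say $H_1$, is visible. By Lemma~\ref{lem:subdivide}, after an isotopy it has a spine in $\T^{(j)}$ with $j$ bounded. After a further isotopy, $H_1$ is the simplicial neighborhood of this spine in $\T^{(j+2)}$. Now $\s$ and $H_2$ are subcomplexes as well. Applying Theorem~\ref{thm:spine} to $H_2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
Take a diagram of $L$ in $S^2$ with $n=c(L)$ crossings. The hypotheses imply that it is connected and that $n\geq1$. Triangulate $S^2$ with $O(n)$ triangles so that the diagram lies in the 1-skeleton and no edge joins two crossings. Decompose $S^3$ into the prisms of $S^2\times[0,1]$ and the cones on $S^2\times\{0\}$ and $S^2\times\{1\}$. Place $L$ at height $0$, except that each overstrand rises to height $1$ at its crossing along diagonals of vertical squares.

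Three barycentric subdivisions give a triangulation $\T$ of $S^3$ in which the exterior $X$ of $L$ is a subcomplex. A bounded number of tetrahedra lie over each triangle of $S^2$. The two cone points, and the vertical arcs joining them through the vertices of $S^2$, lie in $\T^1$.

The surface $\s=\del H$ is incompressible in the irreducible manifold $X$. Isotope it in $X$ to be normal and to meet $\T^1$ as few times as possible. Let $W_1$ be the exterior of $H$ and let $W_2=H$.

We claim that every boundary curve of $\del_hQ_1$ is inessential. Otherwise some frontier annulus $V$ of $Q_1$ has an essential boundary curve. Since $\s$ is incompressible, so is $V$, and hence $V$ is parallel in $W_1$ to an annulus $A\subset\s$. Replacing $A$ by $V$ is an isotopy of $\s$ in $X$, and $V$ misses $\T^1$. If $A$ is on the product side of $V$, this reduces $|\s\cap\T^1|$ by Remark~\ref{rmk:vertex}. Otherwise the new surface is folded, and Lemma~\ref{lem:fold} gives a further isotopy, inside $W_1$, that reduces it. This proves the claim.

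By Lemma~\ref{lem:boundary} and \eqref{eq:nested}, $\del_hQ_2$ contains no essential curve. By Proposition~\ref{pro:dichotomy} and Lemma~\ref{lem:subdivide}, after an isotopy $H$ has a spine $\Gamma$ in $\T^{(k)}$ disjoint from $\T^1$, with $k$ bounded.

Project $\Gamma$ to $S^2$, using radial projection from the cone points in the two cones. Over each triangle we see a bounded number of straight segments, and the projection avoids the vertices of $S^2$. After a small generic perturbation, crossings occur only between segments lying over the same triangle or over triangles with a common edge, and each pair contributes a bounded number. The resulting diagram has $O(n)$ crossings.
\end{proof}

\end{document}
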